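# A short proof of the Kalton–Verbitsky criteria for superlinear integral equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Verbitsky characterized the solvability of the equation $u=K(u^q\,d\sigma)+\epsilon K\omega$, where $q>1$ and $K$ is a quasi-metric kernel, by a pointwise condition, by a weighted norm inequality, and by a testing inequality, the last two in combination with an "infinitesimal inequality". We give a short, self-contained proof of their theorem for arbitrary $\sigma$-finite measures. Both necessary conditions are derived from one elementary bound on the sublevel sets of a potential. Applied to the measure whose potential is $u$, this bound yields the infinitesimal inequality after a single integration. No function spaces are constructed, and no estimates of nonlinear iterates are needed.

**Contents**

1. Introduction
2. Quasi-metric kernels and sublevel sets of potentials
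3. Infinitesimal inequalities and weighted norm inequalities
4. Testing inequalities and criteria of solvability
5. Superlinear Dirichlet problems

## 1. Introduction

Our purpose is to give a direct proof of the criteria of Kalton and Verbitsky [6] for the existence of nonnegative solutions to superlinear equations with measure coefficients. The model is the Dirichlet problem

$$-\Delta u=\sigma u^q+\epsilon\,\omega\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$

where $q>1$ and $\sigma,\omega$ are positive measures. On a smooth domain it reduces to an integral equation of the following kind.

Let $X$ be a measurable space, and let $\mathcal M_+(X)$ be the class of $\sigma$-finite positive measures on $X$. A jointly measurable kernel $K:X\times X\to(0,\infty]$ is *quasi-metric* if it is symmetric and, for some $\kappa\ge1$, the function $\rho=1/K$ satisfies

$$\rho(x,y)\le\kappa\,[\rho(x,z)+\rho(z,y)],\qquad x,y,z\in X.$$

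It is not assumed that $\rho(x,x)=0$. For $\mu,\sigma\in\mathcal M_+(X)$ and measurable $g\ge0$ we write

$$K\mu(x)=\int_XK(x,y)\,d\mu(y),\qquad K^\sigma g=K(g\,d\sigma).$$

We also write $|E|_\mu=\mu(E)$, $d\mu_E=\chi_E\,d\mu$ and $B_a(x)=\{y:\rho(x,y)\le a\}$, and set

$$U_a\mu(x)=\int_0^a\frac{|B_r(x)|_\mu}{r^2}\,dr,\qquad L_a\mu(x)=\int_a^\infty\frac{|B_r(x)|_\mu}{r^2}\,dr.$$

Throughout, $1<q<\infty$, $1/p+1/q=1$ and $0\cdot\infty=0$. A *solution* of $u=K^\sigma u^q+f$ is a measurable function $u\ge0$ which is finite and satisfies the equation $\sigma$-a.e.

Three conditions on a pair of measures $\sigma,\omega$ enter the criteria. They are the *infinitesimal inequality*

$$\sup_{a>0}\ U_a\sigma(x)\,[L_a\omega(x)]^{q-1}\le C_1, \tag{1.2}$$

the *weighted norm inequality*

$$\int_X(K^\sigma g)^p\,d\omega\le C_2\int_Xg^p\,d\sigma\qquad\text{for all }g\ge0, \tag{1.3}$$

and the *testing inequality*

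$$\int_B(K\omega_B)^q\,d\sigma\le C_3\,|B|_\omega\qquad\text{for all balls }B=B_a(x). \tag{1.4}$$

The following two statements are Theorems 1.2 and 1.3 of [6], restated there as Theorems 4.8 and 4.9.

**Theorem 1.1.** *Let $K$ be a quasi-metric kernel and $\sigma,\omega\in\mathcal M_+(X)$. The following are equivalent.*

1. *For some $\epsilon>0$ the equation $u=K^\sigma u^q+\epsilon K\omega$ has a solution.*
2. *Inequalities (1.2) and (1.3) hold.*
3. *Inequalities (1.2) and (1.4) hold.*
4. *For some constant $C$ we have $K^\sigma(K\omega)^q\le C\,K\omega<\infty$ $\sigma$-a.e.*

*In (2) and (3), inequality (1.2) may be required either for all $x$ or only for $\sigma$-almost all $x$.*

**Theorem 1.2.** *Let $K$ be a quasi-metric kernel, $0\le f<\infty$ $\sigma$-a.e., and $d\omega=f^q\,d\sigma$. The equation $u=K^\sigma u^q+\epsilon f$ has a solution for some $\epsilon>0$ if and only if the equivalent statements (2)–(4) hold.*

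The hard part of these theorems is the necessity of (1.2). In [6] the admissible data are made into a Banach function space, and its norm is related to the growth of $(\mathcal A^nf)^{1/q^n}$, where $\mathcal Af=K^\sigma f^q$. All the iterates $\mathcal A^n\chi_B$ are then bounded from below, with control of an infinite product of constants (Theorem 2.10, Lemmas 3.6 and 3.7, and Theorems 3.8 and 3.10 of [6]).

Later treatments for general kernels also iterate. Grigor'yan and Verbitsky [3] obtained sharp pointwise necessary conditions under a weak maximum or domination principle, by comparing the iterates with those of a scalar integral equation. Grigor'yan, Sun and Verbitsky [2] proved a level-set analogue of (1.2) on manifolds by a Moser-type iteration, and the iteration of [3] is used again by Gu, Huang and Sun [5]. Related criteria which rely on a particular operator were found by Brezis and Cabré [1] for the Laplacian, and by Gu, Hao, Huang and Sun [4] for weighted graphs.

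The idea of our proof is to estimate the measure $d\nu=u^q\,d\sigma+\epsilon\,d\omega$ in place of $\sigma$. The solution is the potential of $\nu$, and the equation is used only through the inequalities

$$\epsilon\,d\omega\le d\nu,\qquad d\sigma\le (K\nu)^{-q}\,d\nu.$$

The weak maximum principle says that the set $\{K\nu\le s\}$ has mass at most $2\kappa s$ with respect to $K(x,y)\,d\nu(y)$. The infinitesimal inequality is thereby reduced to the convergence of $\int_t^\infty s^{-q}\,ds$. The same principle, applied to $g\,d\sigma$, gives (1.3).

In Section 2 we prove the two facts about $K$ which we need. The first is essentially Proposition 3.4 of [6]. The second is the weak maximum principle of Quinn and Verbitsky [7, Lemma 3.5], in the sublevel-set form used in [3] and [5].

Section 3 contains the new argument, Proposition 3.1(1), and its consequences. The closest earlier estimate known to us is the bound for negative powers of a potential in [3, Remark 2.6]. Our proof of (1.3) keeps the absorption argument of [6, Theorem 4.6], but needs it once instead of twice.

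In Section 4 we complete the proofs of Theorems 1.1 and 1.2. The sufficiency arguments there were already short in [6], and we follow them with minor changes. Section 5 returns to (1.1). No outside result is used in Sections 2–4 beyond basic integration theory.

## 2. Quasi-metric kernels and sublevel sets of potentials

Put $b=2\kappa$. We use the quasi-metric inequality only in the form

$$\rho(y,z)\le b\max\,[\rho(x,y),\rho(x,z)]. \tag{2.1}$$

By Tonelli's theorem, for $\mu\in\mathcal M_+(X)$ and $a>0$,

$$K\mu(x)=\int_0^\infty\frac{|B_r(x)|_\mu}{r^2}\,dr,\qquad L_a\mu(x)=\int_X\min\,[K(x,z),a^{-1}]\,d\mu(z). \tag{2.2}$$

**Lemma 2.1.** *If $y\in B_a(x)$, then*

$$b^{-1}L_a\mu(x)\le K\mu(y)\le K\mu_{B_{ba}(x)}(y)+b\,L_a\mu(x).$$

*Proof.* By (2.1), $K(y,z)\ge b^{-1}\min\,[K(x,z),a^{-1}]$ for all $z$. This gives the lower bound.

If $z\notin B_{ba}(x)$, then $ba<\rho(x,z)\le b\max\,[a,\rho(y,z)]$, so that $\rho(x,z)\le b\,\rho(y,z)$. Hence $K(y,z)\le bK(x,z)=b\min\,[K(x,z),a^{-1}]$. This gives the upper bound. ∎

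**Lemma 2.2** (The weak maximum principle). *For $\mu\in\mathcal M_+(X)$ and $t>0$,*

$$\int_{\{K\mu\le t\}}K(x,z)\,d\mu(z)\le b\,t,\qquad x\in X.$$

*Proof.* Fix $x$. We may assume that $E=\{K\mu\le t\}$ is not empty. For $y\in E$ let $F_y=\{z:\rho(x,z)\ge\rho(x,y)\}$. By (2.1), $K(x,z)\le bK(y,z)$ for $z\in F_y$, and so

$$\int_{F_y}K(x,z)\,d\mu(z)\le b\,K\mu(y)\le bt.$$

Choose $y_n\in E$ so that $\rho(x,y_n)$ decreases to $\inf_E\rho(x,\cdot)$, taking a constant sequence if the infimum is attained. The sets $F_{y_n}$ increase and cover $E$, and the lemma follows by monotone convergence. ∎

## 3. Infinitesimal inequalities and weighted norm inequalities

All the necessary conditions are contained in the next proposition.

**Proposition 3.1.** *Let $\sigma,\nu\in\mathcal M_+(X)$, and suppose that the potential $u=K\nu$ satisfies*

$$u<\infty\quad\sigma\text{-a.e.},\qquad u^q\,d\sigma\le d\nu. \tag{3.1}$$

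*Then the following hold.*

1. *$K^\sigma\chi_{\{u\ge t\}}(x)\le p\,b\,t^{1-q}$ for all $x\in X$ and $t>0$.*
2. *$U_a\sigma(x)\,[L_a\nu(x)]^{q-1}\le p\,b^q$ for all $x\in X$ and $a>0$.*
3. *$\|K^\sigma g\|_{L^p(\nu)}\le 2(2b)^{p-1}\|g\|_{L^p(\sigma)}$ for all $g\ge0$.*

*Proof.* (1) On the set $\{t\le u<\infty\}$ we have $d\sigma\le u^{-q}\,d\nu$ and

$$u^{-q}=q\int_t^\infty\chi_{\{u\le s\}}\,s^{-q-1}\,ds.$$

Therefore, by Lemma 2.2 applied to $\nu$,

$$K^\sigma\chi_{\{u\ge t\}}(x)\le q\int_t^\infty\Big(\int_{\{u\le s\}}K(x,z)\,d\nu(z)\Big)\frac{ds}{s^{q+1}}\le q\,b\int_t^\infty\frac{ds}{s^q}=p\,b\,t^{1-q}.$$

(2) We may assume that $L_a\nu(x)>0$. If $0<t<b^{-1}L_a\nu(x)$, then $B_a(x)\subset\{u\ge t\}$ by Lemma 2.1. By (2.2) and (1),

$$U_a\sigma(x)\le K^\sigma\chi_{B_a(x)}(x)\le p\,b\,t^{1-q}.$$

Now let $t$ increase to $b^{-1}L_a\nu(x)$.

(3) We may assume that $\nu\ne0$, so that $u>0$. By monotone convergence it is enough to treat bounded $g$ which vanish outside a set of finite $\sigma$-measure on which $1/n\le u\le n$, for some $n$. Then $v=K^\sigma g$ is bounded by (1), and $\int v\,d\nu=\int gu\,d\sigma<\infty$. Hence $I=\int v^p\,d\nu$ is finite.

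Lemma 2.2 applied to $g\,d\sigma$ gives, for every $t>0$,

$$v(x)\le bt+K^\sigma(g\chi_{\{v>t\}})(x)\le bt+t^{1-p}K^\sigma(g\,v^{p-1})(x).$$

Taking $t=v(x)/(2b)$ where $v(x)>0$, we obtain

$$v^p\le c\,K^\sigma(g\,v^{p-1}),\qquad c=2(2b)^{p-1}. \tag{3.2}$$

Integrate (3.2) with respect to $\nu$. The symmetry of $K$, Hölder's inequality and (3.1) give

$$I\le c\int g\,v^{p-1}u\,d\sigma\le c\,\|g\|_{L^p(\sigma)}\Big(\int v^pu^q\,d\sigma\Big)^{1/q}\le c\,\|g\|_{L^p(\sigma)}\,I^{1/q}.$$

Since $I<\infty$, this proves (3). ∎

*Remarks.* (a) Up to the constant, (3.2) is Proposition 4.4 of [6]. Its connection with the maximum principle was observed in [3].

(b) The computation in (1) also replaces the iteration in the proof of the pointwise necessary condition of [3]. This is not needed below. Let $K\ge0$ be any kernel, and let $0<h<\infty$ be a function for which the domination principle holds in the form

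$$\int_{\{K\mu\le sh\}}K(x,z)\,d\mu(z)\le b\,s\,h(x)\qquad\text{for all }\mu,\ s>0,\ x.$$

Suppose that $K^\sigma u^q+h\le u<\infty$ $\sigma$-a.e., and put $d\mu=u^q\,d\sigma$. Then $h^q\,d\sigma\le(1+K\mu/h)^{-q}\,d\mu$, and consequently

$$K^\sigma h^q\le q\int_0^\infty\frac{b\,s\,h}{(1+s)^{q+1}}\,ds=\frac{b}{q-1}\,h.$$

This is the constant of [3, Theorem 1.2] and, when $b=1$, that of Brezis and Cabré [1].

## 4. Testing inequalities and criteria of solvability

**Proposition 4.1.** *Suppose that (1.4) holds and that (1.2) holds for $\sigma$-almost all $x$. Then*

$$K^\sigma(K\omega)^q\le 2^{q-1}(b\,C_3+q\,b^qC_1)\,K\omega<\infty\qquad\sigma\text{-a.e.}$$

*Proof.* We may assume that $\sigma\ne0$. Fix a point $x$ at which (1.2) holds, and write $B_r=B_r(x)$ and $\ell(r)=L_r\omega(x)$. By Lemma 2.1,

$$K\omega\le K\omega_{B_{br}}+b\,\ell(r)\qquad\text{on }B_r. \tag{4.1}$$

The balls $B_r$ exhaust $X$. So for large $r$ we have $U_r\sigma(x)>0$, whence $\ell(r)<\infty$ by (1.2), and $|B_{br}|_\omega\le br\,\ell(r)<\infty$. By (1.4) and (4.1), $K\omega$ is finite $\sigma$-a.e. on $B_r$, and therefore $\sigma$-a.e. on $X$.

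For every $r>0$, (4.1) and (1.4) give

$$\int_{B_r}(K\omega)^q\,d\sigma\le2^{q-1}\big[C_3\,|B_{br}|_\omega+b^q\,\ell(r)^q\,|B_r|_\sigma\big].$$

Integrating with respect to $dr/r^2$ and using (2.2), we get

$$K^\sigma(K\omega)^q(x)\le2^{q-1}\Big[b\,C_3\,K\omega(x)+b^q\int_0^\infty\ell(r)^q\,\frac{|B_r|_\sigma}{r^2}\,dr\Big].$$

The function $\ell$ is nonincreasing and at most $K\omega(x)$. If $\ell(a)>t$, then $U_a\sigma(x)\le C_1t^{1-q}$ by (1.2). Hence the last integral equals

$$q\int_0^{K\omega(x)}t^{q-1}\Big(\int_{\{\ell>t\}}\frac{|B_r|_\sigma}{r^2}\,dr\Big)\,dt\le q\,C_1\,K\omega(x).\qquad∎$$

We also use the standard fact that a supersolution yields a solution. Suppose that $F\ge0$ and

$$K^\sigma w^q+F\le w<\infty\qquad\sigma\text{-a.e.} \tag{4.2}$$

Then the functions $u_0=0$, $u_{n+1}=K^\sigma u_n^q+F$ increase and do not exceed $w$ $\sigma$-a.e. By monotone convergence their limit solves $u=K^\sigma u^q+F$.

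*Proof of Theorem 1.1.* (1)⇒(2). Let $u$ be a solution and put $d\nu=u^q\,d\sigma+\epsilon\,d\omega$. Then $\nu\in\mathcal M_+(X)$ and $K\nu=u$ $\sigma$-a.e., so $K\nu$ satisfies (3.1). Since $\epsilon\,\omega\le\nu$, Proposition 3.1 gives (1.3), and (1.2) for every $x$.

(2)⇒(3). For $g\ge0$, symmetry, Hölder's inequality and (1.3) give

$$\int g\,K\omega_B\,d\sigma=\int_BK^\sigma g\,d\omega\le C_2^{1/p}\,|B|_\omega^{1/q}\,\|g\|_{L^p(\sigma)}.$$

Taking the supremum over $\|g\|_{L^p(\sigma)}\le1$ yields (1.4) with $C_3=C_2^{q-1}$.

(3)⇒(4). This is Proposition 4.1, which needs (1.2) only $\sigma$-a.e.

(4)⇒(1). Replacing $\omega$ by $\epsilon\omega$ multiplies $C$ by $\epsilon^{q-1}$, so we may assume that $C\le q^{-1}p^{1-q}$. Then $w=p\,K\omega$ satisfies $K^\sigma w^q\le(p/q)K\omega=(p-1)K\omega$. Thus (4.2) holds with $F=K\omega$. ∎

*Proof of Theorem 1.2.* Let $u$ be a solution and put $d\nu=u^q\,d\sigma$. Then $K\nu\le u$ $\sigma$-a.e., so $K\nu$ satisfies (3.1). Also $\epsilon^q\omega\le\nu$, because $u\ge\epsilon f$. Statement (2) follows from Proposition 3.1.

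Conversely, assume (4). Replacing $f$ by $\epsilon f$ multiplies $C$ by $\epsilon^{q(q-1)}$, so we may assume that $C^{1/q}\le q^{-1}p^{1-q}$. Let $w=f+p^qK\omega$. Since $K^\sigma f^q=K\omega$, Minkowski's inequality gives

$$K^\sigma w^q\le(1+p^qC^{1/q})^q\,K\omega\le p^qK\omega.$$

Thus (4.2) holds with $F=f$. ∎

*Remark.* These proofs also contain the bounds for solutions stated in [6]. If $C\le q^{-1}p^{1-q}$ in (4), then the equation of Theorem 1.1 with $\epsilon=1$ has a solution with $K\omega\le u\le p\,K\omega$. If $C\le q^{-q}p^{q(1-q)}$, then the equation of Theorem 1.2 with $\epsilon=1$ has a solution with $f+K^\sigma f^q\le u\le f+p^qK^\sigma f^q$.

## 5. Superlinear Dirichlet problems

We finish by recalling how Theorem 1.1 applies to (1.1). The reduction is that of [6, Section 7].

Let $\Omega\subset\mathbf R^n$, $n\ge3$, be a bounded $C^{1,1}$ domain with Green function $G$, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. A solution of (1.1) means a solution of $u=G^\sigma u^q+\epsilon\,G\omega$. We use the estimate of Widman [8] and Zhao [9]:

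$$G(x,y)\asymp|x-y|^{2-n}\min\Big[1,\frac{\delta(x)\delta(y)}{|x-y|^2}\Big]. \tag{5.1}$$

**Corollary 5.1.** *Let $\sigma,\omega\in\mathcal M_+(\Omega)$. Problem (1.1) has a solution for some $\epsilon>0$ if and only if, for some constant $C$,*

$$G^\sigma(G\omega)^q\le C\,G\omega<\infty\qquad\sigma\text{-a.e.} \tag{5.2}$$

*This is also equivalent to each of statements (2) and (3) of Theorem 1.1 for the Naïm kernel $N(x,y)=G(x,y)/[\delta(x)\delta(y)]$ and the measures $d\tilde\sigma=\delta^{1+q}\,d\sigma$, $d\tilde\omega=\delta\,d\omega$.*

*Proof.* Let $D(x,y)=|x-y|+\delta(x)+\delta(y)$ and $d(x,y)=|x-y|^{n-2}D(x,y)^2$. Since $\delta$ is 1-Lipschitz, $D(x,y)^2\asymp\max\,[|x-y|^2,\delta(x)\delta(y)]$. So (5.1) says that $1/N\asymp d$.

Given $x,y,z$, assume by symmetry that $|y-z|\le|x-z|$. Then

$$|x-y|\le2|x-z|,\qquad D(x,y)\le2|x-y|+2\delta(x)\le4D(x,z).$$

Hence $d(x,y)\le2^{n+2}d(x,z)$, and $N$ is quasi-metric.

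The substitution $u=\delta\tilde u$ turns the equation into $\tilde u=N^{\tilde\sigma}\tilde u^q+\epsilon N\tilde\omega$. Moreover,

$$G\omega=\delta\,N\tilde\omega,\qquad G^\sigma(G\omega)^q=\delta\,N^{\tilde\sigma}(N\tilde\omega)^q,$$

so (5.2) is statement (4) for $N$, $\tilde\sigma$, $\tilde\omega$. Now apply Theorem 1.1. ∎
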